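\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title[Sharp stability thresholds in a nonlocal plate equation]{Sharp thresholds for squeezing and torsional stability\\ in a nonlinear nonlocal plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A damped and forced rectangular plate, hinged on two opposite edges and subject to nonlocal stretching, is studied. Bonheure, Gazzola and Moreira dos Santos proved that all its motions approach each other if the force is small, and conjectured the same for every bounded force if the damping is large. We prove this conjecture and we find, up to multiplicative constants, the largest admissible force for every value of the damping and of the prestress. In particular, the critical damping grows like the square root of the force. We also find the order of the threshold for torsional instability under longitudinal forces, for every damping and almost every subcritical prestress. For small damping it contains a logarithmic factor, produced by edge waves, and we compute the best constant in the corresponding stability condition.
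\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=(0,\pi)\times(-\ell,\ell)$ represent a plate which is hinged at $x=0$ and $x=\pi$ and free along $y=\pm\ell$. In the model of Woinowsky-Krieger \cite{WK} and Berger \cite{Berger}, adapted to the deck of a suspension bridge in \cite{FGM,BGM}, its vertical displacement solves
\begin{equation}\label{plate}
\left\{\begin{array}{rl}
u_{tt}+\delta u_t+\Delta^2u+\left[P-S\int_\Omega u_x^2\right]u_{xx}=g&\text{in }\Omega\times(0,\infty)\\
u=u_{xx}=0&\text{on }\{0,\pi\}\times[-\ell,\ell]\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{on }[0,\pi]\times\{-\ell,\ell\}.
\end{array}\right.
\end{equation}
Here $\delta>0$ is the damping, $P\ge0$ the prestress, $S>0$ the stretching stiffness and $\sigma\in(0,\frac12)$ the Poisson ratio. We always assume that
\[
g\in C^0([0,\infty),L^2(\Omega)),\qquad g_\infty:=\limsup_{t\to\infty}\|g(t)\|_{L^2}<\infty .
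\]
The part of $u$ which is even in $y$ is called \emph{longitudinal}, and the odd part $u^T$ is called \emph{torsional}.

Let $\lambda_1$ be the least eigenvalue of the plate. For $P<\lambda_1$, Bonheure, Gazzola and Moreira dos Santos \cite[Theorem 9]{BGM} proved the \emph{squeezing property} when $g_\infty$ is small: any two solutions approach each other as $t\to\infty$. When $g$ is even in $y$ but not small, they proved that $u^T\to0$ if $\delta$ is large \cite[Theorem 11]{BGM}. They conjectured that a large damping also gives the squeezing property and the uniqueness of the periodic solution. In the opposite direction, they obtained multiple periodic solutions for some values of the parameters, following Souplet \cite{Souplet}, and they observed torsional instability numerically. Later work on this plate deals with strong prestress \cite{CGG} and with attractors under nonconservative loads \cite{BGLW}.

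For the scalar Duffing equation, conditions for squeezing go back to Loud \cite{Loud}. They were improved by Fitouri and Haraux \cite{FH} and by Haraux \cite{Haraux}, who also treats bounded perturbations of linear equations in Hilbert spaces. His criterion is nearly optimal for the linear Hill equation with small damping, but he points out that its sharpness for the nonlinear problem is unknown. We are thus led to two questions:
\begin{enumerate}
\item[(a)] How large can the force be before the squeezing property is lost?
\item[(b)] How large must a longitudinal force be in order to sustain torsional oscillations?
\end{enumerate}

Theorem \ref{main1} answers (a). For all $\delta>0$ and $0\le P\le\lambda_1$, the critical value of $Sg_\infty^2$ is
\[
\frac{\delta^3\big(\delta+\sqrt{\lambda_1-P}\,\big)^3}{(1+\delta)^2}
\]
up to constants depending only on $\sigma$ and $\ell$. Hence the conjecture is true, and the damping needed against a large force has exact order $(Sg_\infty^2)^{1/4}$. The proof of \cite[Theorem 11]{BGM} requires a damping of order $Sg_\infty^2$ for its weaker conclusion. Theorems \ref{main2} and \ref{main3} answer (b). For almost every $P<\lambda_1$ and all $\delta>0$, the critical value has order
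\[
\delta^3\big(\delta+\log^2\delta\big),
\]
and we compute the best constant in the stability condition as $\delta\to0$.

The exponent $1/4$ cannot be reached by treating the stretching term as a perturbation which is dominated by the damping. Indeed, a static load already produces a tension $S\int_\Omega u_x^2$ of order $(Sg_\infty^2)^{1/3}$. We show instead that the tension, although large, eventually varies slowly. The logarithm has a different origin. At high frequency the motion can concentrate near the two free edges, and this creates pairs of longitudinal and torsional modes with exponentially close frequencies.

Section \ref{sec:spec} contains the spectral information that we need, and Section \ref{sec:main} the statements. The a priori bounds are proved in Section \ref{sec:energy} and the examples of instability are built in Section \ref{sec:examples}. The theorems are then deduced in Sections \ref{sec:proof12} and \ref{sec:proof3}.

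\section{Longitudinal and torsional eigenfunctions}\label{sec:spec}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. Let $H^2_*$ be the space of the functions in $H^2(\Omega)$ that vanish for $x\in\{0,\pi\}$. Let $A$ be the self-adjoint operator associated with its norm
\[
\|v\|_{H^2_*}^2=(Av,v)=\int_\Omega\big(v_{xx}^2+v_{yy}^2+2(1-\sigma)v_{xy}^2+2\sigma v_{xx}v_{yy}\big),
\]
that is, $\Delta^2$ with the boundary conditions in \eqref{plate}. We put $Bv=-v_{xx}$ and $\gamma=1-\sigma^2\in(\frac34,1)$, so that
\begin{equation}\label{AB}
\gamma\|Bv\|^2\le(Av,v),\qquad\|v\|^2\le(Bv,v)=\|v_x\|^2\qquad\forall v\in H^2_*.
\end{equation}
The next statement is taken from \cite{FG} and \cite[Section 2]{BBG}; see also \cite[Proposition 1]{BGM}.

\begin{proposition}\label{spectrum}
There is an orthonormal basis of $L^2(\Omega)$ made of smooth eigenfunctions $w_k=\varphi_k(y)\sin(m_kx)$ of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Each $\varphi_k$ is even (longitudinal mode) or odd (torsional mode). Fix $m\ge1$ and consider only the modes with $m_k=m$.

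$(i)$ Exactly one longitudinal mode has an eigenvalue $\mu_m\le m^4$, and $\mu_m<m^4$. At most one torsional mode has an eigenvalue $\nu_m<m^4$. It exists for all large $m$, and $\nu_m>\mu_m$.

$(ii)$ For $\lambda\ge\gamma m^4$ with $\lambda\ne m^4$, put
\[
s=\sqrt\lambda,\qquad\alpha=\sqrt{|s-m^2|},\qquad\beta=\sqrt{s+m^2},\qquad R=\frac\beta\alpha\left(\frac{s-(1-\sigma)m^2}{s+(1-\sigma)m^2}\right)^2.
\]
If $\lambda<m^4$, it is a longitudinal eigenvalue exactly when $R=\tanh(\ell\alpha)/\tanh(\ell\beta)$, and a torsional one exactly when $R=\tanh(\ell\beta)/\tanh(\ell\alpha)$. If $\lambda>m^4$, the two conditions are $\tan(\ell\alpha)=-R\tanh(\ell\beta)$ and $\tan(\ell\alpha)=\tanh(\ell\beta)/R$, respectively.
\end{proposition}

We have $Bw_k=m_k^2w_k$ and, by \eqref{AB}, $\lambda_k\ge\gamma m_k^4$. Therefore $\lambda_1=\mu_1<1$, $\lambda_k/m_k^2>\lambda_1$ for $k\ge2$, and $\lambda_k/m_k^2\to\infty$. If $\cT$ denotes the set of torsional indices, then
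\[
P_T:=\min_{k\in\cT}\lambda_k/m_k^2>\lambda_1.
\]
Moreover $(Av,v)\ge\lambda_1(Bv,v)$ for all $v$, and $(Av,v)\ge P_T(Bv,v)$ if $v$ is odd in $y$. For $P<\lambda_1$ we introduce the frequencies
\[
\omega_k=\sqrt{\lambda_k-Pm_k^2}.
\]
They satisfy $m_k^4\le C\lambda_k\le C'\omega_k^2$, with constants depending on $P$.

When $\nu_m$ exists, we call the two modes with eigenvalues $\mu_m$ and $\nu_m$ the $m$-th \emph{edge pair}. Put
\begin{equation}\label{cstar}
c_*=\Big[(1-\sigma)\big(3\sigma-1+2\sqrt{2\sigma^2-2\sigma+1}\,\big)\Big]^{1/2},\qquad\kappa=\ell\sqrt{1-c_*}.
\end{equation}
The number $c_*$ is the constant of Konenkov's flexural edge wave \cite{Kon}. It is known that the two lowest branches of a free strip approach this wave, see \cite{CL}. We need the rate.

\begin{lemma}\label{edge}
There is $D>0$ such that, as $m\to\infty$,
\[
\frac{\sqrt{\mu_m}}{m^2}=c_*-(D+o(1))\ee^{-2\kappa m},\qquad\frac{\sqrt{\nu_m}}{m^2}=c_*+(D+o(1))\ee^{-2\kappa m}.
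\]
\end{lemma}

\begin{proof}
For $c=s/m^2\in(1-\sigma,1)$ we have
\[
R=\cR(c):=\sqrt{\frac{1+c}{1-c}}\left(\frac{c-1+\sigma}{c+1-\sigma}\right)^2,\qquad
\frac{\tanh(\ell\alpha)}{\tanh(\ell\beta)}=t_m(c):=\frac{\tanh(\ell m\sqrt{1-c})}{\tanh(\ell m\sqrt{1+c})}<1.
\]
The function $\cR$ increases from $0$ to $\infty$, with $\cR'>0$. The equation $\cR(c)=1$ is quadratic in $c^2$, and its solution is $c_*$. If $c=c_*+o(1/m)$, then
\begin{equation}\label{tm}
t_m(c)=1-(2+o(1))\ee^{-2\kappa m}.
\end{equation}
The root of $\cR=t_m$ is smaller than $c_*$, so $t_m\ge1-2\ee^{-2\kappa m}$ at this root. Hence the root is $c_*+O(\ee^{-2\kappa m})$. By \eqref{tm}, for large $m$ the function $\cR\,t_m-1$ changes sign in $(c_*,c_*+m^{-2})$, and by uniqueness it vanishes there at $\sqrt{\nu_m}/m^2$. Inserting \eqref{tm} in the two equations, we get the claim with $D=2/\cR'(c_*)$.
\end{proof}

For almost every $P$, the other gaps that matter to us are at worst polynomially small.

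\begin{lemma}\label{gaps}
For almost every $P\in[0,\lambda_1)$ there is $c>0$ such that $|\omega_j-\omega_k|\ge c\,\omega_j^{-5}$ whenever $j\ne k$, the two modes do not form an edge pair, and either they have opposite parities or one of them belongs to an edge pair.
\end{lemma}

\begin{proof}
We may assume that $|\omega_j-\omega_k|\le1$. Then $\omega_j$ and $\omega_k$ are comparable, and it suffices to show that $|\omega_j^2-\omega_k^2|\ge c/(\lambda_j\lambda_k)$.

If $m_j\ne m_k$, the set of those $P$ for which $|\omega_j^2-\omega_k^2|\le1/(\lambda_j\lambda_k)$ has measure at most $2/(\lambda_j\lambda_k)$. The embedding $H^2_*\subset L^\infty$ gives $\sum_kw_k^2/\lambda_k\le C$, so that $\sum_k\lambda_k^{-1}<\infty$. The Borel--Cantelli lemma gives the bound for almost every $P$, once we discard the countably many $P$ for which one of these differences vanishes.

If $m_j=m_k=m$, then $\omega_j^2-\omega_k^2=\lambda_j-\lambda_k$, and we claim that $|\lambda_j-\lambda_k|\ge c$. If one eigenvalue is below $m^4$, then the other one is not, and the claim follows from Lemma \ref{edge} since $c_*<1$. Otherwise the two modes have opposite parities. We use the notation of Proposition \ref{spectrum} for the longitudinal one and add a tilde for the torsional one. We have $\tan(\ell\alpha)<0$, whence $\ell\alpha>\pi/2$, and $\sigma^2/4\le R\le\beta/\alpha$. Thus $c\le|\tan(\ell\alpha)|\le C\beta$, and the distance from $\ell\alpha$ to $\frac\pi2\mathbb Z$ is at least $c/\beta$. Since either $\tilde\alpha=0$ or $\tan(\ell\tilde\alpha)>0$, it follows that $|\alpha-\tilde\alpha|\ge c/\beta$. Therefore
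\[
|\lambda-\tilde\lambda|\ge s\,|\alpha^2-\tilde\alpha^2|\ge s\alpha\,|\alpha-\tilde\alpha|\ge cs/\beta\ge c/2.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

By a solution of \eqref{plate} we mean a weak solution in $C^0([0,\infty),H^2_*)\cap C^1([0,\infty),L^2)$. Every initial datum in $H^2_*\times L^2$ generates a unique solution. For $P<\lambda_1$ this is \cite[Theorem 5]{BGM}. For general $P$ it follows from the bound in Lemma \ref{energy}$(i)$, because the nonlinearity is locally Lipschitz from $H^2_*$ to $L^2$. We write $[u](t)=\|u_t(t)\|^2+\|u(t)\|_{H^2_*}^2$, and $X\asymp Y$ means that $X/Y$ lies between two positive constants.

\begin{definition}[Thresholds]
A force $g$ has the squeezing property if $[u-v](t)\to0$ as $t\to\infty$ for any two solutions $u,v$. It is torsionally stable if $[u^T](t)\to0$ for every solution $u$. We set
\begin{align*}
\cG(\delta,P)&=\inf\{Sg_\infty^2:\ g\text{ does not have the squeezing property}\},\\
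\cG_T(\delta,P)&=\inf\{Sg_\infty^2:\ g\text{ is even in $y$ and is not torsionally stable}\}.
\end{align*}
\end{definition}

The substitution $(u,g)\mapsto(\sqrt S\,u,\sqrt S\,g)$ shows that these numbers do not depend on $S$. If $g$ is even in $y$, the reflection $v(x,y,t)=u(x,-y,t)$ of a solution is a solution, and $u-v=2u^T$. Hence $\cG\le\cG_T$.

\begin{theorem}\label{main1}
There are $c,C>0$, depending only on $\sigma$ and $\ell$, with the following properties. Let $\delta>0$, $S>0$, $0\le P\le\lambda_1$, and put
\[
b=\lambda_1-P,\qquad\Phi(\delta,P)=\frac{\delta^3(\delta+\sqrt b)^3}{(1+\delta)^2}.
\]

$(i)$ If $Sg_\infty^2\le c\,\Phi(\delta,P)$, then any two solutions of \eqref{plate} satisfy, as $t\to\infty$,
\[
[u-v](t)=O\left(\exp\Big(-\frac{\delta b\,t}{6b+4\delta^2}\Big)\right)\quad\text{if }P<\lambda_1,\qquad[u-v](t)=O(1/t)\quad\text{if }P=\lambda_1.
\]

$(ii)$ There is a smooth time-periodic force $g$, even in $y$, with $Sg_\infty^2\le C\,\Phi(\delta,P)$, for which \eqref{plate} has two distinct solutions with the same period as $g$.

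In particular, $c\,\Phi\le\cG\le C\,\Phi$. If $P>\lambda_1$, then $\cG(\delta,P)=0$ for all $\delta$.
\end{theorem}

There are three regimes:
\[
\cG\asymp\delta^3b^{3/2}\quad\text{if }\delta\le\sqrt b,\qquad\cG\asymp\delta^6\quad\text{if }\sqrt b\le\delta\le1,\qquad\cG\asymp\delta^4\quad\text{if }\delta\ge1.
\]
For fixed $P<\lambda_1$ and $\delta\to0$, the lower bound of order $\delta^3$ can also be extracted from the proof of \cite[Theorem 9]{BGM}. The bound given by that proof does not tend to infinity with $\delta$. The third regime settles the two conjectures stated after \cite[Theorem 11]{BGM}.

\begin{corollary}\label{conj}
There is $C=C(\sigma,\ell)$ such that, if $0\le P<\lambda_1$ and
\[
\delta\ge C\,(1+Sg_\infty^2)^{1/4},
\]
then any two solutions of \eqref{plate} approach each other exponentially fast. If $g$ is also periodic in time, then \eqref{plate} has exactly one periodic solution. The exponent $1/4$ cannot be lowered.
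\end{corollary}

The same exponent governs torsional stability, on a larger interval of prestresses.

\begin{theorem}\label{main2}
There are $c,C,\delta_*>0$, depending only on $\sigma$ and $\ell$, such that the following holds for $S>0$ and $0\le P\le P_T$.

$(i)$ If $\delta\ge\delta_*$, $g$ is even in $y$ and $Sg_\infty^2\le c\,\delta^4$, then $g$ is torsionally stable. Moreover, $[u^T](t)$ decays exponentially if $P<P_T$, and it is $O(1/t)$ if $P=P_T$.

$(ii)$ For every $\delta>0$ there is a smooth time-periodic force $g$, even in $y$, with $Sg_\infty^2\le C\delta^3(\delta+\log^2\delta)$, for which \eqref{plate} has a solution with the same period as $g$ and with $u^T\not\equiv0$.

In particular, $\cG_T\asymp\delta^4$ for $\delta\ge\delta_*$. If $P>P_T$, then $\cG_T(\delta,P)=0$ for all $\delta$.
\end{theorem}

For small damping, these two theorems place $\cG_T$ between $\delta^3$ and $\delta^3\log^2\delta$. Its actual size depends on the internal resonances. We say that $P\in[0,\lambda_1)$ is \emph{resonant} if $\omega_j=\omega_k$ for some $j\notin\cT$ and $k\in\cT$.

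\begin{theorem}\label{main3}
Let $0\le P<\lambda_1$.

$(i)$ If $P$ is resonant, then $\cG_T(\delta,P)\asymp\delta^3$ as $\delta\to0$. Otherwise $\cG_T(\delta,P)/\delta^3\to\infty$.

$(ii)$ With $c_*$ and $\kappa$ as in \eqref{cstar}, put $K=\pi^2c_*^3/(16\kappa^2)$. For almost every $P$,
\[
K=\liminf_{\delta\to0}\frac{\cG_T(\delta,P)}{\delta^3\log^2\delta}\le\limsup_{\delta\to0}\frac{\cG_T(\delta,P)}{\delta^3\log^2\delta}\le K\cosh\kappa.
\]
Consequently, for almost every $P$ we have $\cG_T(\delta,P)\asymp\delta^3(\delta+\log^2\delta)$ on the whole half-line $\delta>0$, with constants depending on $\sigma$, $\ell$ and $P$.
\end{theorem}

For the values $\sigma=0.2$ and $\ell=\pi/150$ used in \cite{BGM}, one has $\cosh\kappa<1+10^{-7}$.

\begin{remark}
We do not find the best constants in Theorems \ref{main1} and \ref{main2}. We do not know whether the limit in Theorem \ref{main3}$(ii)$ exists, nor whether a prescribed value such as $P=0$ satisfies the conclusion of Lemma \ref{gaps}. Optimality always refers to the class of all forces with a given $g_\infty$. Our extremal forces depend on $\delta$ and on the space variable, and for a narrow plate the edge pairs have very high frequency. Smaller classes of forces may have larger thresholds.
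\end{remark}

\section{Energy estimates}\label{sec:energy}

From now on $S=1$ and primes denote time derivatives. With $L=A-PB$, problem \eqref{plate} becomes
\begin{equation}\label{abs}
u''+\delta u'+Lu+aBu=g,\qquad a(t)=(Bu(t),u(t)).
\end{equation}
Since $Bu$ is continuous with values in $L^2$, we have $a\in C^1$ and $a'=2(Bu,u')$. Each coefficient $h_k=(u,w_k)$ is of class $C^2$, and $u''+Au$ is continuous with values in $L^2$. Let $f$ be a bounded operator which is diagonal in the basis $(w_k)$. Summing the integrated scalar identities, we see that $(fu',u')+(fAu,u)$ is of class $C^1$, with derivative $2(f(u''+Au),u')$. This justifies all the computations below. The word ``eventually'' means for all $t$ beyond a time which may depend on the solution.

\begin{lemma}\label{energy}
$(i)$ For every $P\ge0$ and every solution $u$, the function $[u]$ is bounded.

$(ii)$ Let $P\le\lambda_1$, $b=\lambda_1-P$, $d=\delta+\sqrt b$ and $0<\theta\le1$. If $g_\infty^2\le\theta^4\delta^3d^3$, then eventually
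\[
(Lu,u)\le150\,\theta^2\delta d^3,\qquad a\le300\,\theta\delta d.
\]

$(iii)$ If $P<\lambda_1$, $\delta\le1$ and $g_\infty<G$, then eventually $\|u'\|^2+(Lu,u)\le C_PG^2/\delta^2$.
\end{lemma}

\begin{proof}
$(i)$ The functional $\cE=[u]+\frac12(a-P)^2+\delta(u,u')+\frac{\delta^2}2\|u\|^2$ satisfies $\cE\ge[u]/2$ and
\[
\cE'=-\delta\big([u]+a(a-P)\big)+(g,2u'+\delta u).
\]
Since $2a(a-P)\ge(a-P)^2-P^2$, we get $\cE'\le-c\cE+C$, with constants depending on the data.

$(ii)$ We now put $D=\|u'\|^2+(Lu,u)+a^2$ and
\[
\cE=\|u'\|^2+(Lu,u)+\tfrac12a^2+\theta\delta(u,u')+\tfrac12\theta\delta^2\|u\|^2.
\]
Then
\begin{equation}\label{Eprime}
\cE\ge D/2,\qquad\cE'\le-\theta\delta D+(g,2u'+\theta\delta u).
\end{equation}
From $\theta\delta^2\|u\|^2\le\theta\delta^2a\le D+\theta^2\delta^4$ we obtain $\cE\le3D+\theta^2\delta^4$ and $\theta\delta\|u\|\le\sqrt D+\theta\delta^2$. Eventually $\|g\|^2\le2\theta^4\delta^3d^3$. Since $\delta\le d$, we then have
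\[
\cE'\le-\frac{\theta\delta}2D+\frac{9\|g\|^2}{2\theta\delta}+\theta\delta^2\|g\|\le-\frac{\theta\delta}6\cE+11\,\theta^3\delta^2d^3.
\]
Hence eventually $D\le150\,\theta^2\delta d^3$. Now $(b+a)a\le D$. If $a>\theta\delta d$, then $b+a\ge\theta(b+\delta^2)\ge\theta d^2/2$, and the bound on $a$ follows.

$(iii)$ Take $\theta=1$ in \eqref{Eprime} and use $b\|u\|^2\le D$. This gives $\cE\le C_PD$ and, eventually, $\cE'\le-\delta D/2+C_PG^2/\delta$.
\end{proof}

The next lemma is the key to large damping. A pointwise bound $\|u'\|\le Cg_\infty/\delta$ would be convenient here, but it fails even for linear equations \cite{GGGH}. We use instead a higher order energy, compared with a power of the tension. Normalizations of this kind are familiar from degenerate Kirchhoff equations, see \cite{NY}.

\begin{lemma}[Slow variation of the tension]\label{slow}
For every $\rho\in(0,1)$ there is $\varepsilon\in(0,\rho)$, depending only on $\rho$, such that if $g_\infty\le\varepsilon\delta^2$ and $0\le P\le\varepsilon\delta$, then every solution eventually satisfies
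\[
\|Bu\|\le\rho\delta,\qquad|a'|\le\rho\delta\,(a+\rho\delta).
\]
\end{lemma}

\begin{proof}
We take $\delta t$ as the new time and we replace $A,B,P,g$ by $A/\delta^2,B/\delta,P/\delta,g/\delta^2$. Then $a$ is replaced by $a/\delta$, and we are reduced to $\delta=1$. The inequality $A\ge\gamma B^2$ is preserved, while the positive lower bound on $B$ is lost and will not be used.

Let $\eta>0$ be small and take $\varepsilon=\eta^2/2$. After a time shift, $\|g(t)\|\le\eta^2$ for all $t$, and $P\le\eta^2$. In this proof the constants are absolute, and $o(1)$ refers to $\eta\to0$, uniformly with respect to everything else.

\emph{Step 1: two identities.} Let $f=B(1+B)^{-1}$ and
\[
Y=(fu',u'),\quad p=(fBu,u),\quad W=(fAu,u)+ap,\quad Z=Y+W,\quad J=(fu,u').
\]
Since $0\le f\le\min\{1,B\}$, we have
\[
\|fu'\|^2\le Y,\qquad\|fu\|^2\le p\le a,\qquad p^2\le W,\qquad J^2\le aY.
\]
Since $B=f+fB$ and $\gamma(fB^2u,u)\le W$, we also have
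\begin{equation}\label{aJ}
|a'-2J|=2|(fBu,u')|\le2\sqrt{YW/\gamma}.
\end{equation}
Testing the equation with $fu'$ and with $fu$, we find
\begin{equation}\label{ident}
(Z-Pp)'=-2Y+a'p+2(fu',g),\qquad J'=Y-W-J+Pp+(fu,g).
\end{equation}
We put
\[
\hat a=a+\eta,\qquad s=\eta\sqrt{\hat a},\qquad Q=Z-Pp-s+\frac{\eta J}{\sqrt{\hat a}},
\]
and we will show that eventually $Q<0$.

\emph{Step 2: $Q$ is negative at some time.} Write $\langle X\rangle=\limsup_{T\to\infty}\frac1T\int_0^TX$. Recall that the solution is bounded. The derivative of $[u]+\frac12(a-P)^2$ is at most $\|g\|^2-\|u'\|^2$, whence $\langle Y\rangle\le\langle\|u'\|^2\rangle\le\eta^4$. Since $J=\frac12(fu,u)'$, the second identity in \eqref{ident} and the H\"older inequality give
\[
\langle W\rangle\le\eta^4+\eta^2\langle W\rangle^{1/2}+\eta^2\langle W\rangle^{1/4}.
\]
Thus $\langle Z\rangle\le C\eta^{8/3}$, and there is a time at which $Z<\eta^2$. At that time $Q\le2\eta^2-\eta^{3/2}<0$.

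\emph{Step 3: $Q$ stays negative.} Since $s\ge\eta^{3/2}$, we have $\eta\le\eta^{1/4}\sqrt s$ and
\[
|Q-Z+s|\le2\eta\sqrt Z\le\eta^{1/4}(Z+s).
\]
Hence $Q\le0$ implies $Z\le(1+o(1))s$, and $Q=0$ implies $Z=(1+o(1))s$. When $Q\le0$ we therefore have $W/\hat a\le2\sqrt\eta$ and $\hat ap\le W+\eta\sqrt W\le(1+o(1))s$. Together with \eqref{aJ}, this gives
\begin{equation}\label{inside}
\frac{|a'|}{\sqrt{\hat a}}\le(2+o(1))\sqrt Y,\qquad0\le p\sqrt{\hat a}\le(1+o(1))\eta.
\end{equation}
By \eqref{ident},
\[
Q'=-2Y+\frac{a'}{\sqrt{\hat a}}\Big(p\sqrt{\hat a}-\frac\eta2\Big)-\frac{\eta J}{\sqrt{\hat a}}-\frac{\eta Z}{\sqrt{\hat a}}
+\frac\eta{\sqrt{\hat a}}\Big(2Y-\frac{Ja'}{2\hat a}+Pp+(fu,g)\Big)+2(fu',g).
\]
Consider a time at which $Q=0$. The second term is at most $(1+o(1))\eta\sqrt Y$ by \eqref{inside}. The third is at most $\eta\sqrt Y$, and the fourth equals $-(1+o(1))\eta^2$. Since $\hat a\ge\eta$, the last two terms add up to at most $C\sqrt\eta\,Y+C\eta^3+2\eta^2\sqrt Y$. Therefore
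\[
Q'\le-Y-\big(\sqrt Y-\eta\big)^2+o(1)\,(Y+\eta^2)<0
\]
if $\eta$ is small. So $Q<0$ from the time found in Step 2 on. By \eqref{inside} and $Y\le2s$, from that time on we have
\begin{equation}\label{result}
|a'|\le5\eta^{1/4}\,\hat a,\qquad p\le2\sqrt\eta.
\end{equation}

\emph{Step 4: the high modes.} Let $v$ be the projection of $u$ onto the spectral subspace where $B\ge1$. There $A\ge\gamma B\ge\gamma$, so that for small $\eta$
\[
D:=\|v'\|^2+(Av,v)+(a-P)(Bv,v)\ge\|v'\|^2+\tfrac12(Av,v)+\hat a(Bv,v).
\]
Hence $F=D+(v,v')+\frac12\|v\|^2$ satisfies $F\asymp D$. By \eqref{result},
\[
F'=-D+a'(Bv,v)+(g,2v'+v)\le-D/2+C\eta^2\sqrt D.
\]
Thus eventually $\|Bv\|^2\le C\eta^4$, and $\|Bu\|^2\le2p+\|Bv\|^2\le25\sqrt\eta$. It remains to choose $\eta$ so small that $5\eta^{1/4}\le\rho$.
\end{proof}

We now compare two solutions $u$ and $v$. We put
\[
w=u-v,\qquad\bar a=\frac{(Bu,u)+(Bv,v)}2,\qquad q=\frac{B(u+v)}{\sqrt2},\qquad M=(Lw,w)+\bar a(Bw,w)+(q,w)^2.
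\]
Subtracting the two equations gives
\begin{equation}\label{diff}
w''+\delta w'+Lw+\bar aBw+(q,w)q=0.
\end{equation}

\begin{lemma}[Contraction]\label{contract}
Let $P_*\ge P$ be such that $(Aw,w)\ge P_*(Bw,w)$ for all $t$. Assume that, for some $r>0$, eventually
\begin{equation}\label{hyp}
\bar a'\le\frac\delta4\,\bar a\ \text{ whenever }\bar a\ge r,\qquad\qquad\big\|\min\{\bar a,r\}Bw+(q,w)q\big\|^2\le\frac{\delta^2}4M.
\end{equation}
If $P<P_*$, then $[w]=O(\ee^{-\eta t})$ with $\eta=\delta/\big(6+4\delta^2/(P_*-P)\big)$. If $P=P_*$, then $[w]=O(1/t)$.
\end{lemma}

\begin{proof}
Let $\alpha=(\bar a-r)^+$, $D=\|w'\|^2+M$ and
\[
F=\big\|w'+\tfrac\delta2w\big\|^2+\tfrac{\delta^2}4\|w\|^2+(Lw,w)+\alpha(Bw,w).
\]
By \eqref{AB} we have $(Aw,w)\le2(Lw,w)+C\|w\|^2$. Since $(Lw,w)\ge0$, this gives $[w]\le CF$. The function $F$ is locally Lipschitz and, by \eqref{diff} and \eqref{hyp}, for almost all large $t$
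\[
F'=-\delta D+\alpha'(Bw,w)-2\big(\min\{\bar a,r\}Bw+(q,w)q,\,w'\big)\le-\delta D+\frac\delta4M+\frac\delta2D\le-\frac\delta4D.
\]
Moreover $F\le\frac32D+\delta^2(Bw,w)$. If $P<P_*$, then $(Bw,w)\le D/(P_*-P)$, so $F'\le-\eta F$. If $P=P_*$, we use $(Bw,w)\le4\bar a$, which gives $(Bw,w)^2\le4D$. Then $F\le\frac32D+2\delta^2\sqrt D$ and, $F$ being bounded, $F'\le-cF^2$.
\end{proof}

\section{Periodic solutions sustained by parametric resonance}\label{sec:examples}

As in \cite{Souplet}, we choose the solutions first and we read the force from the equation. The difficulty is to keep the force small.

\begin{lemma}\label{pump}
$(i)$ For all $\delta>0$ and $\Lambda\ge0$ there are $\omega\asymp\delta+\sqrt\Lambda$ and smooth $2\pi/\omega$-periodic functions $\phi$ and $\psi\not\equiv0$ such that
\begin{gather}
\psi''+\delta\psi'+(\Lambda+\phi^2+\psi^2)\psi=0,\label{hill}\\
\phi^2+\psi^2\le C\delta\omega,\qquad|\phi''+\delta\phi'+\Lambda\phi|\le C(\delta\omega)^{3/2}.\label{size}
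\end{gather}
All the constants are absolute.

$(ii)$ Fix $\varrho>0$ and $\varepsilon>0$. As $\delta/\sqrt\Lambda\to0$, one can achieve \eqref{hill} and \eqref{size}, with $C=C(\varrho,\varepsilon)$, in such a way that $\omega/\sqrt\Lambda\to1$ and
\begin{equation}\label{sharpforce}
\big|\phi''+\delta\phi'+(\Lambda-\varrho\delta\omega+\phi^2+\psi^2)\phi\big|^2\le(1+\varepsilon)\,\frac{\pi^2}8\Big(\varrho+\frac1\varrho\Big)(\delta\omega)^3.
\end{equation}
\end{lemma}

\begin{proof}
We put
\[
\tau=\omega t,\qquad e=\delta/\omega,\qquad\Lambda=\omega^2(1-e\beta),\qquad\phi=\sqrt{\delta\omega}\,\zeta(\tau),\qquad\psi=\delta\,\xi(\tau).
\]
With dots denoting derivatives in $\tau$, equation \eqref{hill} becomes
\begin{equation}\label{hill2}
\ddot\xi+\xi+e\big[\dot\xi+(\zeta^2-\beta+e\xi^2)\xi\big]=0,
\end{equation}
and we have
\begin{equation}\label{force2}
\phi^2+\psi^2=\delta\omega(\zeta^2+e\xi^2),\qquad\phi''+\delta\phi'+\Lambda\phi=(\delta\omega)^{3/2}\Big[\frac{\ddot\zeta+\zeta}e+\dot\zeta-\beta\zeta\Big].
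\end{equation}

We first prove $(ii)$. Let $X^k$ be the space of $\pi$-antiperiodic functions of class $C^k$, and let $X^k_\perp$ be the subspace orthogonal to $\sin$ and $\cos$. The map $\chi\mapsto\ddot\chi+\chi$ is an isomorphism from $X^2_\perp$ onto $X^0_\perp$. Take $\vartheta\in(0,\pi/2)$ with $\tan\vartheta=\varrho$, and a smooth function $\chi\in X^2_\perp$ to be fixed below. We look for
\[
\xi=\cos\tau+e\chi_1(\tau),\qquad\zeta=R\cos(\tau-\vartheta)+e\chi(\tau-\vartheta),
\]
with unknowns $(\chi_1,R,\beta)\in X^2_\perp\times\R^2$. After division by $e$, \eqref{hill2} is an equation in $X^0$ which depends smoothly on $e$ and on the unknowns. For $e=0$ it reads
\[
\ddot\chi_1+\chi_1+\frac{R^2}4\cos(3\tau-2\vartheta)+\Big(\frac{R^2}4\sin2\vartheta-1\Big)\sin\tau+\Big(\frac{R^2}4(2+\cos2\vartheta)-\beta\Big)\cos\tau=0.
\]
It has a solution with
\[
R_0^2=\frac4{\sin2\vartheta}=2\Big(\varrho+\frac1\varrho\Big),\qquad\beta_0=\frac{R_0^2}4(2+\cos2\vartheta).
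\]
At this solution the linearization in $(R,\beta,\chi_1)$ is triangular and invertible. The implicit function theorem gives a continuous branch of solutions for small $e$, and $\xi$ is smooth by \eqref{hill2}. If $\delta^2/\Lambda$ is small, the intermediate value theorem provides a small $e>0$ such that $e^2/(1-e\beta(e))=\delta^2/\Lambda$. We take $\omega=\delta/e$. Then $\omega/\sqrt\Lambda\to1$, and \eqref{size} follows from \eqref{force2}.

Note that $\frac34R_0^2-\beta_0=\tan\vartheta=\varrho$. Hence, with $s=\tau-\vartheta$, the expression inside the absolute value in \eqref{sharpforce} equals
\[
(\delta\omega)^{3/2}\Big[\ddot\chi(s)+\chi(s)-R_0\sin s+\frac{R_0^3}4\cos3s+o(1)\Big],
\]
uniformly in $s$ as $e\to0$. By mollifying the square wave $\frac\pi4\operatorname{sign}(\sin s)$ and renormalizing it, we find a smooth function $\Sigma\in\sin s+X^0_\perp$ with $\max\Sigma^2<(1+\varepsilon)\pi^2/16$. We fix $\chi$ by
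\[
\ddot\chi+\chi=R_0(\sin s-\Sigma)-\tfrac14R_0^3\cos3s.
\]
The bracket becomes $-R_0\Sigma+o(1)$, and \eqref{sharpforce} follows.

Taking $\varrho=\varepsilon=1$, we also obtain $(i)$ when $\Lambda\ge C_0\delta^2$, for some absolute constant $C_0$. If $\Lambda\le C_0\delta^2$, we take $\beta=4$ and we define $\omega>0$ by $\omega^2=\Lambda+4\delta\omega$, so that $c\le e\le\frac14$. We use an explicit function of the type employed in the counterexamples of \cite{CDS}, namely
\[
\xi=\exp\Big(\frac e4\sin2\tau\Big)\cos\tau.
\]
Direct differentiation gives
\[
\ddot\xi+e\dot\xi+(1+ep)\xi=0,\qquad p=2\sin2\tau-\frac e2\cos2\tau-\frac e4\cos^22\tau.
\]
Since $4+p-e\xi^2>1$, the function $\zeta=\sqrt{4+p-e\xi^2}$ is smooth and uniformly bounded in $C^2$. Equation \eqref{hill2} holds, and \eqref{size} follows again from \eqref{force2}.
\end{proof}

We use these functions in two ways. First, let $P\le\lambda_1$ and $\Lambda=b=\lambda_1-P$. By \eqref{hill}, the two functions
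\begin{equation}\label{onemode}
u_\pm=\Big(\frac\phi{\sqrt3}\pm\psi\Big)w_1\quad\text{solve \eqref{abs} with}\quad g=\frac1{\sqrt3}\Big[\phi''+\delta\phi'+\Big(b+\frac{\phi^2}3+3\psi^2\Big)\phi\Big]w_1.
\end{equation}
Second, let $P\le P_T$, $j\notin\cT$, $k\in\cT$ and $\Lambda=\lambda_k-Pm_k^2\ge0$. For the functions
\begin{equation}\label{twomodes}
u_\pm=\frac\phi{m_jm_k}\,w_j\pm\frac\psi{m_k^2}\,w_k
\end{equation}
we have $m_k^2a=\phi^2+\psi^2$. By \eqref{hill}, they both solve \eqref{abs} with the longitudinal force
\begin{equation}\label{twoforce}
g=\frac1{m_jm_k}\Big[\phi''+\delta\phi'+\Big(\lambda_j-Pm_j^2+\frac{m_j^2}{m_k^2}(\phi^2+\psi^2)\Big)\phi\Big]w_j.
\end{equation}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proof12}

In this section the constants depend only on $\sigma$ and $\ell$.

\emph{Stability for large damping.} Let $\varepsilon$ be given by Lemma \ref{slow} for $\rho=1/8$, and put $\delta_*=\max\{1,P_T/\varepsilon\}$. Assume that $\delta\ge\delta_*$, $P\le P_T$ and $g_\infty\le\varepsilon\delta^2$. Let $u,v$ be two solutions such that $(Lw,w)\ge0$ for all $t$. We check \eqref{hyp} with $r=\delta/8$.

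By Lemma \ref{slow}, eventually $\bar a'\le\frac\delta8(\bar a+r)$, which gives the first condition. Eventually we also have $\|q\|\le\sqrt2\,r$, whence $\|(q,w)q\|\le\sqrt2\,r\sqrt M$. Since $P\le r$, \eqref{AB} yields
\[
\gamma\min\{\bar a,r\}^2\|Bw\|^2\le\min\{\bar a,r\}^2\big((Lw,w)+P(Bw,w)\big)\le r^2M.
\]
The second condition follows because $\gamma^{-1/2}+\sqrt2<4$.

If $P\le\lambda_1$, we may apply Lemma \ref{contract} to any two solutions, with $P_*=\lambda_1$. Since $\Phi\le2\delta^4$ for $\delta\ge1$, this proves Theorem \ref{main1}$(i)$ for $\delta\ge\delta_*$. If $g$ is even in $y$, we may apply it to a solution and its reflection, with $w=2u^T$ and $P_*=P_T$. This proves Theorem \ref{main2}$(i)$.

\emph{Stability for bounded damping.} Let $\delta\le\delta_*$ and $P\le\lambda_1$, so that $d=\delta+\sqrt b\le\delta_*+1$. Fix $\theta_1\in(0,1)$ and put $r=\theta_1\delta d$. We have $\Phi\le\delta^3d^3$ and $\gamma\|Bu\|^2\le(Lu,u)+(Bu,u)$. By Lemma \ref{energy}$(ii)$, there is $c=c(\theta_1)>0$ such that, if $g_\infty^2\le c\,\Phi$, then any two solutions eventually satisfy
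\[
\bar a<r,\qquad\|q\|^2\le r.
\]
The first condition in \eqref{hyp} is then void. The second is trivial when $\bar a=0$. When $\bar a>0$, we use
\[
(Bw,w)\le\frac M{b+\bar a},\qquad\gamma\|Bw\|^2\le M+(Bw,w),\qquad(q,w)^2\le2\bar a(Bw,w).
\]
Since $\bar a/(b+\bar a)\le r/(b+r)$ and $b+r\ge\theta_1d^2/2$, we obtain
\[
\|\bar aBw+(q,w)q\|^2\le2\bar a^2\|Bw\|^2+4r\bar a(Bw,w)\le C\Big(r^2+\frac{r^2}{b+r}\Big)M\le C\theta_1\delta^2M.
\]
So \eqref{hyp} holds if $\theta_1$ is small, and Lemma \ref{contract} with $P_*=\lambda_1$ completes the proof of Theorem \ref{main1}$(i)$.

\emph{Instability.} Let $m_0$ be such that the $m$-th edge pair exists for all $m\ge m_0$. Given $\delta>0$, let $m$ be the least integer with
\[
m\ge\max\big\{m_0,\ \sqrt\delta,\ \kappa^{-1}\log(1/\delta)\big\}.
\]
Then $m^2\le C(\delta+\log^2\delta)$ and, by Lemma \ref{edge}, $\nu_m-\mu_m\le C\ee^{-\kappa m}\le C\delta$. We use \eqref{twomodes} for this edge pair, with $\phi$ and $\psi$ given by Lemma \ref{pump}$(i)$. Since $\omega\le Cm^2$, the force \eqref{twoforce} satisfies
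\[
g_\infty^2\le C\,\frac{\delta\omega}{m^4}\,(\delta\omega+\nu_m-\mu_m)^2\le C\delta^3m^2\le C\delta^3(\delta+\log^2\delta).
\]
This proves Theorem \ref{main2}$(ii)$. As $u_+\ne u_-$, it also proves Theorem \ref{main1}$(ii)$ for $\delta\ge1$. For $\delta\le1$ we use \eqref{onemode}, where $g_\infty^2\le C(\delta\omega)^3\le C\delta^3(\delta+\sqrt b)^3\le4C\Phi$.

Finally, take $g=0$. Whenever $P>\lambda_k/m_k^2$, the functions $\pm m_k^{-1}(P-\lambda_k/m_k^2)^{1/2}w_k$ are stationary solutions. Hence $\cG=0$ for $P>\lambda_1$, and $\cG_T=0$ for $P>P_T$. \qed

\begin{proof}[Proof of Corollary \ref{conj}]
For $\delta\ge1$ we have $\delta^4/4\le\Phi\le2\delta^4$. Theorem \ref{main1} therefore gives the exponential convergence and the optimality of the exponent. If $P<\lambda_1$ and $g$ is periodic, a periodic solution exists by \cite[Theorem 6]{BGM}. The difference of two periodic solutions is almost periodic and tends to zero, so it vanishes identically.
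\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:proof3}

We fix $P<\lambda_1$ and $K'>0$, and the constants may now depend on them too. Let $N$ be large and $\delta\le N^{-8}$. We put
\[
E=\delta N^2,\qquad G=\delta\sqrt{K'E},\qquad T=\delta^{-1}N^{-5},\qquad\text{so that}\quad ET=N^{-3},\quad T\ge N^3.
\]
Let $g$ be even in $y$, with $g_\infty<G$, and let $u$ be a solution. We introduce the complex amplitudes $z_k=h_k'+i\omega_kh_k$ and, for any set $\cJ$ of indices,
\[
I_\cJ=\sum_{k\in\cJ}|z_k|^2,\qquad a_\cJ=\sum_{k\in\cJ}m_k^2h_k^2\le CI_\cJ,\qquad H_\cJ=I_\cJ+\tfrac12a_\cJ^2.
\]
By Lemma \ref{energy}$(iii)$, there is $s_0$ such that $\|g\|\le G$ and $\sum_k|z_k|^2\le CE$ for $t\ge s_0$. For these $t$ we have $I_\cJ\le H_\cJ\le(1+CE)I_\cJ$. The exchange of energy between two modes is measured by
\begin{equation}\label{Gamma}
\Gamma_{jk}=\frac{m_j^2m_k^2}{4\omega_j^2\omega_k}\min\Big\{1,\frac1{T|\omega_j-\omega_k|}\Big\}\le\frac C{\omega_j}.
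\end{equation}

\begin{lemma}[Averaging]\label{average}
Let $\cJ$ be either $\cT$ or an edge pair. For $s\ge s_0$,
\[
\frac{H_\cJ(s+T)-H_\cJ(s)}T\le-\delta I_\cJ(s)+\sum_{j\notin\cJ}\sum_{k\in\cJ}\Gamma_{jk}|z_j(s)|^2|z_k(s)|^2+X_\cJ,
\]
where $X_\cT=C\delta I_\cT(s)/N$, while $X_\cJ=\frac4\pi G\sqrt{I_\cJ(s)}+C\delta E/N$ for an edge pair. The constant $C$ does not depend on $\cJ$. Moreover, $I_\cT(t)\le CI_\cT(s)$ for $t\in[s,s+T]$.
\end{lemma}

\begin{proof}
With $g_k=(g,w_k)$, we have $z_k'=i\omega_kz_k-\delta h_k'-am_k^2h_k+g_k$ and
\begin{equation}\label{Hprime}
H_\cJ'=-2\delta\sum_{k\in\cJ}(h_k')^2+2\sum_{k\in\cJ}g_kh_k'-(a-a_\cJ)a_\cJ'.
\end{equation}
On $[s,s+T]$ we compare $z_k$ with the free motion $\tilde z_k(t)=\ee^{i\omega_k(t-s)}z_k(s)$. The sequence $(z_k'-i\omega_kz_k)$ has $\ell^2$-norm at most $CE^{3/2}$. Its torsional part has norm at most $CE\sqrt{I_\cT}$, because $g_k=0$ for $k\in\cT$. By integration and the Gronwall lemma,
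\[
\sum_k|z_k-\tilde z_k|^2\le CN^{-6}E,\qquad\sum_{k\in\cT}|z_k-\tilde z_k|^2\le CN^{-6}I_\cT(s).
\]
This proves the last claim. Now $a-a_\cJ$ and $a_\cJ'=2\sum_{k\in\cJ}m_k^2h_kh_k'$ are uniformly bounded quadratic forms in $(z_k)_{k\notin\cJ}$ and in $(z_k)_{k\in\cJ}$, respectively. Recall that $EN^{-3}=\delta/N$. Replacing $z$ by $\tilde z$ in the right-hand side of \eqref{Hprime} therefore produces an error of at most $C\delta I_\cT(s)/N$ if $\cJ=\cT$, and of at most $C\delta E/N$ for an edge pair.

For the free motion, $h_k=\omega_k^{-1}|z_k(s)|\sin\theta_k$ and $h_k'=|z_k(s)|\cos\theta_k$, with $\theta_k'=\omega_k$. The means of $2\cos^2\theta_k$ and $|\cos\theta_k|$ over $[s,s+T]$ are $1+O(1/T)$ and $2/\pi+O(1/T)$. Only one mode of an edge pair is forced, and $|g_k|\le G$. This accounts for the first two terms in \eqref{Hprime}. For the third one, we write
\[
m_j^2m_k^2h_j^2(h_k^2)'=\frac{m_j^2m_k^2|z_j(s)|^2|z_k(s)|^2}{4\omega_j^2\omega_k}\Big[2\sin2\theta_k-\sin(2\theta_k+2\theta_j)-\sin(2\theta_k-2\theta_j)\Big].
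\]
The mean of this function has absolute value at most $(\Gamma_{jk}+C/T)|z_j(s)|^2|z_k(s)|^2$. We conclude by summing over $j\notin\cJ$ and $k\in\cJ$, and by using $E/T\le\delta/N$.
\end{proof}

Put $s_n=s_0+nT$, and suppose that for some $\theta<1-C/N$ and all large $n$ we have
\begin{equation}\label{criterion}
\sup_{k\in\cT}\ \sum_{j\notin\cT}\Gamma_{jk}|z_j(s_n)|^2\le\theta\delta.
\end{equation}
Then Lemma \ref{average} shows that $H_\cT(s_n)$ decays geometrically, and that $[u^T](t)\to0$.

\medskip
\emph{Proof of $(i)$.} We have $\cG_T\ge\cG\ge c\delta^3$ by Theorem \ref{main1}. If $\omega_j=\omega_k$ for some $j\notin\cT$ and $k\in\cT$, then \eqref{twomodes}, \eqref{twoforce} and Lemma \ref{pump}$(i)$ give $\cG_T\le C\delta^3$ for $\delta\le1$.

If $P$ is not resonant, take $K'=1$ and fix $N$ large. By \eqref{Gamma}, $\Gamma_{jk}\le CN^{-3}$ when $\omega_j\ge N^3$. The remaining longitudinal frequencies are finitely many, and they are at a positive distance from the torsional ones. Since $T\to\infty$ as $\delta\to0$, the same bound holds for them when $\delta$ is small. The left-hand side of \eqref{criterion} is then at most $CN^{-3}E=C\delta/N$. Hence $\cG_T\ge\delta^3N^2$ for small $\delta$, and $N$ is arbitrarily large.

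\medskip
\emph{The lower bound in $(ii)$.} Let $P$ satisfy the conclusion of Lemma \ref{gaps}. Take $K'<K$ and $N=\log(1/\delta)$, so that $G^2=K'\delta^3\log^2\delta$. Below, $o(1)$ refers to $\delta\to0$, uniformly with respect to the force, the solution and the indices.

For all the pairs $(j,k)$ covered by Lemma \ref{gaps} we have
\begin{equation}\label{nonres}
\Gamma_{jk}\le CN^{-3}.
\end{equation}
This follows from \eqref{Gamma} if $\omega_j\ge N^3$, and from $T|\omega_j-\omega_k|\ge c\,\delta^{-1}N^{-20}$ otherwise. If $(j,k)$ is the $m$-th edge pair, then $|\omega_j-\omega_k|\ge c\,\ee^{-2\kappa m}$ by Lemma \ref{edge}. Either $T|\omega_j-\omega_k|\ge N^3$, and \eqref{nonres} holds again, or $c\,\ee^{-2\kappa m}\le\delta N^8$. In the latter case $m\ge(1-o(1))N/(2\kappa)$, and both frequencies are $(c_*+o(1))m^2$. Thus for every edge pair
\begin{equation}\label{res}
\Gamma_{jk}\le(1+o(1))\frac{\kappa^2}{c_*^3N^2}.
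\end{equation}

We first apply Lemma \ref{average} to an edge pair $\cJ$. By \eqref{nonres}, the double sum is at most $C\delta E/N$. Moreover, $\frac4\pi G\sqrt{I_\cJ}\le\frac\delta2I_\cJ+\frac{8K'}{\pi^2}\delta E$ and $I_\cJ=H_\cJ+o(E)$. Hence
\[
H_\cJ(s_{n+1})\le\Big(1-\frac{\delta T}2\Big)H_\cJ(s_n)+\frac{\delta T}2\Big(\frac{16K'}{\pi^2}+o(1)\Big)E.
\]
Since $H_\cJ(s_0)\le CE$, for all large $n$ and for all the edge pairs simultaneously we obtain
\begin{equation}\label{amplitude}
I_\cJ(s_n)\le\Big(\frac{16K'}{\pi^2}+o(1)\Big)E.
\end{equation}
Each $k\in\cT$ belongs to at most one edge pair. By \eqref{nonres}, \eqref{res} and \eqref{amplitude}, the left-hand side of \eqref{criterion} is therefore at most
\[
\frac{C\delta}N+\Big(\frac{16\kappa^2K'}{\pi^2c_*^3}+o(1)\Big)\delta=\Big(\frac{K'}K+o(1)\Big)\delta.
\]
So \eqref{criterion} holds for small $\delta$, and $\cG_T\ge K'\delta^3\log^2\delta$. Letting $K'\to K$, we see that the lower limit is at least $K$.

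\medskip
\emph{The upper bounds in $(ii)$.} These hold for every $P<\lambda_1$. For large $m$, put $\Lambda_m=\nu_m-Pm^2$. By Lemma \ref{edge}, for some $D'>0$,
\[
\sqrt{\Lambda_m}=(c_*+o(1))m^2,\qquad D_m:=\frac{\nu_m-\mu_m}{\sqrt{\Lambda_m}}=(D'+o(1))\,m^2\ee^{-2\kappa m}.
\]
In particular $D_{m+1}/D_m\to\ee^{-2\kappa}$. Given any sequence $\delta\to0$, we can therefore choose $m=m(\delta)$ such that $|\log(D_m/\delta)|\le\kappa+o(1)$. Then $m=(1+o(1))\log(1/\delta)/(2\kappa)$ and, along a subsequence, $D_m/\delta\to\varrho\in[\ee^{-\kappa},\ee^\kappa]$.

Fix $\varepsilon>0$. We use \eqref{twomodes} for the $m$-th edge pair, with $\phi$ and $\psi$ given by Lemma \ref{pump}$(ii)$ for $\Lambda=\Lambda_m$. Since $\mu_m-Pm^2=\Lambda_m-(\varrho+o(1))\delta\omega$, it follows from \eqref{size} and \eqref{sharpforce} that the force \eqref{twoforce} satisfies
\[
g_\infty^2\le(1+\varepsilon+o(1))\frac{\pi^2}8\Big(\varrho+\frac1\varrho\Big)\frac{(\delta\omega)^3}{m^4}=(1+\varepsilon+o(1))\,K\cosh(\log\varrho)\,\delta^3\log^2\delta.
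\]
This force is not torsionally stable. Since $\varepsilon$ and the sequence are arbitrary, the upper limit is at most $K\cosh\kappa$. Along the sequence $\delta=D_m$ we may take $\varrho=1$, so the lower limit is at most $K$.

The last assertion of the theorem follows by combining these bounds with Theorem \ref{main2}$(ii)$ and with $\cG_T\ge c\,\Phi$. \qed

\end{document}
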